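\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{ques*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\br}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\td}[1]{\widetilde{#1}}
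\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Completed homology of isogeny groups and the $K(2)$-local sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, in every degree below the rank, the completed homology of the
$S$-arithmetic groups that are used to approximate the $K(2)$-local sphere.
Let $p \ge 5$, and let $S$ consist of $r$ primes, each of which topologically
generates $\ZZ_p^\times$. In degrees less than $r$ the answer is the homology of
$\Omega S^3$, with trivial action of the Morava stabilizer group. This is a
higher degree congruence subgroup theorem at $p$ for cocompact lattices in a
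product of $r$ trees. For $r \le p-2$ we deduce that the associated spectrum
$Q_S$ and its Spanier--Whitehead dual are the outer terms of a fiber sequence
whose middle term has $r$ spherical cells. The connecting map comes from the
Galois action on the Tate modules of Shimura curves. The corresponding problem
at heights greater than $2$ remains open.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Background and motivation}

\subsubsection*{Arithmetic approximations to the sphere}

Behrens and Lawson \cite{taf} attach a spectrum $Q_U$ to a unitary Shimura
variety and a set $S$ of auxiliary primes. Its $K(n)$-localization is assembled
from homotopy fixed point spectra $E_n^{h\Gamma}$, where $\Gamma$ is an
$S$-arithmetic subgroup of the Morava stabilizer group. The action of $\Gamma$ on
a building resolves $Q_U$ by topological automorphic forms.

To use this resolution in the study of the sphere, one has to know how far
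$E_n^{h\Gamma}$ is from $S_{K(n)}$. That question is left open in \cite{taf},
without a conjectural answer for general $n$ and $S$. The density theorems of
\cite{isog} and \cite{naumann} compare the two groups in cohomological degree $0$.
For $n = 2$ and a single prime $\ell$, Behrens conjectured a $K(2)$-local fiber
sequence
$$ DQ(\ell) \to S_{K(2)} \to Q(\ell), $$
and he established it for $p=3$ and $\ell = 2$ \cite{modular}, building on the
resolution of Goerss, Henn, Mahowald and Rezk \cite{ghmr}. In this paper we treat
height $2$ with arbitrarily many auxiliary primes.

\subsubsection*{Completed homology}

Let $\Gamma$ be dense in a compact $p$-adic group $G$, and put
$\Lambda = \ZZ_p[[G]]$. The cohomology of $\Gamma$ with coefficients in continuous
$G$-modules is governed by the completed homology \cite{completed}
$$ H_*(\Gamma; \Lambda) = \varprojlim_{K \le_o G} H_*(\Gamma \cap K; \ZZ_p). $$
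If $\Gamma$ acts properly and cocompactly on a tree, this lives in degrees $0$ and
$1$. If $\Gamma$ is a lattice in a product of $r$ trees, the degrees $0 < i < r$
present a new problem. The theorems of Garland \cite{garland} and Casselman
\cite{casselman} show that the groups $H_i(\Gamma \cap K; \ZZ_p)$ are finite in
these degrees, but they do not bound the torsion. Degree $1$ already belongs to
Serre's congruence subgroup problem for an anisotropic group. Calegari and
Venkatesh \cite{cv} have proposed that the homology of $S$-arithmetic groups
should be of congruence or $K$-theoretic origin in higher degrees too.

The intermediate groups cannot all vanish. In our situation $H^3(G; \QQ_p)$ is
nonzero; it accounts for the rational class in $\pi_{-3}S_{K(2)}$ (see
\cite{bssw}). This class restricts to zero on $\Gamma$ as soon as $r > 3$. We shall
find that the completed homology is just large enough to kill it.

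\subsection{Subject matter of this paper}

Throughout, $p \ge 5$. A prime $v \ne p$ is \emph{banal} if
$v \not\equiv \pm 1 \pmod p$. It is a \emph{generator} if it topologically generates
$\ZZ_p^\times$. Generators are banal, and they have positive density.

Let $D$ be a definite quaternion algebra over $\QQ$ of discriminant $pN$, where all
prime factors of $N$ are banal, and let $\mathcal{O}$ be a maximal order. Let $S$
be a set of $r \ge 1$ generators not dividing $N$. Put
$$ \Gamma = \mathcal{O}[1/pS]^\times / \ZZ[1/pS]^\times, \qquad
G = D_p^\times/\QQ_p^\times, \qquad \Lambda = \ZZ_p[[G]]. $$
The group $G$ is the quotient of the extended Morava stabilizer group $\GG_2$ by
$\ZZ_p^\times$. For $N = 1$, the group $\Gamma$ consists of quasi-isogenies of a
supersingular elliptic curve, modulo scalars. Other values of $N$ arise from the
Shimura curves of \cite{taf}.

\subsubsection*{Homology below the rank}

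\begin{thm*}[Theorem~\ref{thm:main}]
For $0 \le i < r$ there is an isomorphism of $\Lambda$-modules
$$ H_i(\Gamma; \Lambda) \cong
\begin{cases} \ZZ_p & \text{$i$ even}, \\ 0 & \text{$i$ odd}. \end{cases} $$
More precisely, let $C$ be the perfect complex computing $H_*(\Gamma; \Lambda)$,
and let $C^\vee$ be its $\Lambda$-linear dual. There is a map $C^\vee[2r] \to C$
whose cone has homology $\ZZ_p$ in degrees $0, 2, \ldots, 2r-2$ and zero in all
other degrees.
\end{thm*}

It follows that the congruence subgroups of $\Gamma$ of level $p^m$ have mod $p$
Betti numbers at most $4$ in every degree below $r$, for all $m$
(Corollary~\ref{cor:betti}).

\subsubsection*{$K(2)$-local theory}

Let $\br{E} = E_2^{h\ZZ_p^\times}$, so that $\br{E}^{hG} \simeq S_{K(2)}$, and
define $Q_S = \br{E}^{h\Gamma}$.

\begin{thm*}[Theorem~\ref{thm:topological}]
Suppose that $r \le p-2$. There is a $K(2)$-local fiber sequence
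$$ \Sigma^{2-2r} DQ_S \to W \to Q_S, $$
where $W$ has a finite filtration with quotients $\Sigma^{-2j}S_{K(2)}$ for
$0 \le j < r$.
\end{thm*}

For $N = 1$ and $r = 1$ this is a sequence of the form predicted by Behrens.

\subsubsection*{A resolution from the Galois action}

Both results come from a statement about one prime $\ell \in S$ which is natural
in the level at the remaining primes. Let $P^- \xrightarrow{\partial} P$ be the
completed chain complex of the $\ell$-isogeny graph, and let $\partial^*$ be the
adjoint of $\partial$.

\begin{thm*}[Theorem~\ref{thm:resolution}]
There is a projective resolution
$$ 0 \to P \xrightarrow{\partial^*} P^- \xrightarrow{\theta} P^-
\xrightarrow{\partial} P \to \ZZ_p \to 0 $$
which commutes with the degeneracy maps, transfers and Atkin--Lehner involutions
at the other primes of $S$.
\end{thm*}

The isogeny graph is the dual graph of a Shimura curve at $\ell$. The Tate module
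of this curve is therefore an extension of $\ker \partial$ by
$\coker \partial^*$. The decomposition group at $\ell$ preserves the extension,
but the global Galois group does not. The map $\theta$ is an element of the
completed Galois group ring which carries the submodule isomorphically onto the
quotient.

Several ingredients are borrowed. The analysis of the off-diagonal entries of a
residually reducible representation is due to Ribet \cite{ribet76}, in the form
developed in \cite{bc}, \cite{ce} and \cite{wwe}. Level raising, and the use of
two ramified primes of one Shimura curve, are also Ribet's \cite{ribet83},
\cite{ribet90}. Away from Eisenstein primes, Helm \cite{helm} relates character
groups to Tate modules, and Diamond and Taylor \cite{dt} prove forms of Ihara's
lemma. The trivial representation of $G$ lies at the Eisenstein prime, so we need
a form of Ihara's lemma which holds there. We obtain it from Scholze's functor
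\cite{scholze}.

\subsubsection*{What is not proved}

We fall short of the problem of \cite{taf} in that we prove nothing for
$n \ge 3$. Our argument depends on Lemma~\ref{lem:galois}, which says that a module
of matrix entries is cyclic, and we know no substitute for it in higher rank. At
height $2$ the algebraic results hold for every $r$, but we realize them by
spectra only for $r \le p-2$. The results suggest the following question.

\begin{ques*}
Let $\Gamma$ be an $S$-arithmetic group of \cite{taf} at height $n$, taken modulo
its center and assumed dense. Is its completed homology finitely generated over
$\ZZ_p$ below the dimension of the building, and rationally equal there to the
homology of $\Omega SU(n)$?
\end{ques*}

\subsection{Organization of this paper}

Section~\ref{sec:level} sets up the complexes attached to the building.
Section~\ref{sec:galois} contains the lemma on Galois representations. In
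Section~\ref{sec:curves} we introduce the Shimura curves and use their
uniformizations at $\ell$ and at $p$. Section~\ref{sec:resolution} constructs the
resolution, and Section~\ref{sec:homology} applies it one prime at a time. In
Section~\ref{sec:K2} we pass to spectra. Section~\ref{sec:example} describes an
example.

\section{Level systems and buildings}\label{sec:level}

\subsection{Initial data}

The group $G$ has no element of order $p$. Indeed, if $x \in D_p^\times$
represented one, then $x/\bar{x}$ would be a primitive $p$th root of unity in a
quadratic extension of $\QQ_p$. For $m \ge 1$ let $K_m$ be the image of
$1 + p^m \mathcal{O}_p$ in $G$. It is a normal, torsion-free, uniform pro-$p$
subgroup of dimension $3$. By \cite{lazard}, it is a Poincar\'e duality group, and
$H^*(K_m; \FF_p)$ is exterior on three generators of degree $1$. The trivial module
$\ZZ_p$ has projective dimension $3$ over $\ZZ_p[[K_m]]$ and over $\Lambda$. We
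convert between left and right modules by inversion in $G$. Complexes are graded
homologically.

Let $\bG = D^\times/\GG_m$, an algebraic group over $\QQ$. For $v \ne p$ let $U_v$
be the image of $\mathcal{O}_v^\times$ in $\bG(\QQ_v)$. For $v \nmid pN$ we identify
$\bG(\QQ_v)$ with $PGL_2(\QQ_v)$. Let $I_v \subset U_v$ be the Iwahori subgroup,
which is normalized by
$w_v = \left(\begin{smallmatrix} 0 & 1 \\ v & 0 \end{smallmatrix}\right)$. The tree
$\mathcal{T}_v$ has vertex set $\bG(\QQ_v)/U_v$ and oriented edge set
$\bG(\QQ_v)/I_v$, and right multiplication by $w_v$ reverses the edges.

For a finite set $T$ of primes not dividing $pN$, put
$$ U(T) = \prod_{v \in T} I_v \times \prod_{v \notin T,\, v \ne p} U_v, \qquad
Z(T) = \bG(\QQ) \backslash \bG(\AF^\infty) / U(T). $$
The profinite set $Z(T)$ has finitely many $G$-orbits, and the stabilizers are
finite because $D$ is definite. Hence
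$$ P(T) = \ZZ_p[[Z(T)]] = \varprojlim_m \ZZ_p[Z(T)/K_m] $$
is a finitely generated projective $\Lambda$-module.

\subsection{Level systems}

\begin{defn}
A \emph{level system} $M$ on $S$ consists of $\Lambda$-modules $M(T)$ for
$T \subseteq S$, together with, for $q \in S - T$, maps
$$ \alpha_q \colon M(T \cup q) \to M(T), \qquad
\alpha_q^* \colon M(T) \to M(T \cup q) $$
and an involution $w_q$ of $M(T \cup q)$. Operators attached to different primes
are required to commute.
\end{defn}

The modules $P(T)$ form a level system $P$, with $\alpha_q$ the pushforward and
$\alpha_q^*$ the transfer along the $(q+1)$-fold covering $Z(T \cup q) \to Z(T)$.
The augmentation maps $P$ to the level system $\ul{\ZZ}_p$ with constant value
$\ZZ_p$, in which $\alpha_q = w_q = 1$ and $\alpha_q^* = q+1$.

For $q \in S$, let $M^-(T)$ be the $(-1)$-eigenspace of $w_q$ on $M(T \cup q)$. We
define two complexes of level systems on $S - q$, both in degrees $1$ and $0$:
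$$ \Tr_q M = \Big[ M^- \xrightarrow{\ \alpha_q\ } M \Big], \qquad
\St_q M = \Big[ M \xrightarrow{(1-w_q)\alpha_q^*} M^- \Big]. $$
The names refer to the trivial and the Steinberg representation. These functors
are exact because $p$ is odd. They extend to complexes by totalization, and those
attached to different primes commute. Directly from the definition,
\begin{equation}\label{eq:trivial}
\Tr_q \ul{\ZZ}_p = \ul{\ZZ}_p, \qquad \St_q \ul{\ZZ}_p = \ul{\ZZ}_p[1].
\end{equation}
We write $\Tr_S$ and $\St_S$ for the composites over all $q \in S$, and we set
$C = \Tr_S P$.

\begin{lem}\label{lem:building}
The complex $C$ computes $H_*(\Gamma; \Lambda)$, and $\Hom_\Lambda(C, M)$ computes
$H^*(\Gamma; M)$ for every $\Lambda$-module $M$. There is an isomorphism
$\St_S P \cong C^\vee[r]$.
\end{lem}

\begin{proof}
By strong approximation, every double coset in $Z(\emptyset)$ is represented by an
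element of $G \times \prod_{q \in S} \bG(\QQ_q)$. The subgroup of $\bG(\QQ)$ lying
in $U_v$ for all $v \notin S \cup p$ is $\Gamma$. Let
$\mathcal{B} = \prod_{q \in S} \mathcal{T}_q$. Sending an oriented edge $e$ to
$e - ew_q$ identifies $C_*(\mathcal{B}) \otimes_\Gamma \Lambda$ with $C$. The
building $\mathcal{B}$ is contractible, and its cell stabilizers are finite
subgroups of $G$, so they have order prime to $p$. This proves the first sentence.

Each $\ZZ_p[Z(T)/K_m]$ is self-dual with respect to its standard basis. Since
$K_m$ acts freely on $Z(T)$, these dualities give $P(T)^\vee \cong P(T)$ in the
limit. Under this isomorphism $w_q$ is self-adjoint and $\alpha_q$ is adjoint to
$\alpha_q^*$. The adjoint of the differential of $\Tr_q$ is therefore half the
differential of $\St_q$.
\end{proof}

\section{Two-dimensional Galois representations}\label{sec:galois}

Fix a generator $\ell$ and an arithmetic Frobenius element
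$\varphi \in \Gal_\QQ$ at $\ell$. Let $\chi$ be the $p$-adic cyclotomic character.

\begin{defn}\label{defn:type}
A continuous finite dimensional $\QQ_p$-representation $V$ of $\Gal_\QQ$ is
\emph{of type $\ell$} if $V \otimes \br{\QQ}_p$ is a direct sum of irreducible
two-dimensional representations $\rho_i$ such that:
\begin{enumerate}
\item $\det \rho_i = \chi$;
\item at each prime $v \ne p$ inertia acts unipotently, and it acts trivially
unless $v$ is banal;
\item $\rho_i(\varphi)$ has eigenvalues $1$ and $\ell$.
\end{enumerate}
\end{defn}

Let $\rho_1, \ldots, \rho_k$ be the distinct constituents of such a $V$. Choose
bases in which $\varphi$ is $\mathrm{diag}(1, \ell)$, and write
$$ \rho(g) = (\rho_i(g))_i = \begin{pmatrix} a(g) & b(g) \\ c(g) & d(g) \end{pmatrix}
\in M_2(\br{\QQ}_p^{\,k}), \qquad t(g) = a(g) + d(g). $$
The $\ZZ_p$-span $\mathcal{E}$ of the matrices $\rho(g)$ is the image of
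$\ZZ_p[[\Gal_\QQ]]$ in $\End(V)$. It is finite over $\ZZ_p$. It contains the diagonal
idempotents
$$ e_1 = \frac{\ell - \varphi}{\ell - 1}, \qquad e_2 = 1 - e_1, $$
and the scalars $t(g) = \rho(g) + \chi(g)\rho(g)^{-1}$. Let $\TT$ be the
$\ZZ_p$-algebra generated by these scalars. It is a finite product of local rings.
It contains $a(g) = \mathrm{tr}(e_1\rho(g))$, $d(g)$, and
$b(g)c(h) = a(gh) - a(g)a(h)$. Let $\fb$ and $\fc$ be the $\TT$-modules spanned by
the $b(g)$ and by the $c(g)$. Then
$$ \mathcal{E} = \begin{pmatrix} \TT & \fb \\ \fc & \TT \end{pmatrix}. $$
We regard elements of $\fb$ and $\fc$ as off-diagonal matrices. On a Galois stable
lattice $L \subset V$ they give maps $e_2L \to e_1L$ and $e_1L \to e_2L$,
respectively.

\begin{lem}\label{lem:galois}
Let $V$ be of type $\ell$.
\begin{enumerate}
\item For every $g$ we have $t(g) - 1 - \chi(g) \in \fb\fc$.
\item The $\TT$-module $\fb$ is cyclic, and a generator is nonzero on every
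constituent of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo the ideal $J = \fb\fc$, the functions $a$ and $d$ are continuous characters
with $ad = \chi$. Let $g$ lie in an inertia group at $v \ne p$. Then $t(g) = 2$, so
$(a(g)-1)^2 \equiv 0$. Thus $a$ maps this inertia group to a pro-$p$ group. If $v$
is banal, $\ZZ_v^\times$ has no nontrivial pro-$p$ quotient. If it is not, $V$ is
unramified at $v$. By class field theory, $a \bmod J$ factors through
$\Gal(\QQ(\mu_{p^\infty})/\QQ) = \ZZ_p^\times$. This group is topologically
generated by $\varphi$, and $a(\varphi) = 1$. Hence $a \equiv 1$ and
$d \equiv \chi$, which proves (1).

For (2), it suffices to show that $\fb_\fm$ is cyclic for each maximal ideal $\fm$
of $\TT$. If $J \not\subseteq \fm$, then some $b(g)c(h)$ is a unit at $\fm$, and
$b(g)$ generates $\fb_\fm$.

Suppose that $J \subseteq \fm$. Then $\TT/\fm = \FF_p$ by (1). We have
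$b(gh) = a(g)b(h) + b(g)d(h)$. So for each linear form
$\lambda \colon \fb/\fm\fb \to \FF_p$, the function
$$ z_\lambda(g) = \chi(g)^{-1}\lambda(b(g)) $$
is a continuous cocycle with values in $\FF_p(-1)$. It vanishes at $\varphi$, and
no nonzero coboundary does. The map $\lambda \mapsto [z_\lambda]$ is therefore
injective.

The restriction of $z_\lambda$ to inertia at $v \ne p$ is a Frobenius equivariant
homomorphism $\FF_p(1) \to \FF_p(-1)$. It is zero if $v$ is banal, because
$v^2 \not\equiv 1$, and it is zero otherwise by hypothesis. It remains to see that
the classes in $H^1(\QQ; \FF_p(-1))$ unramified outside $p$ form a space of
dimension at most $1$.

Such a class is determined by its restriction to $\QQ(\mu_p)$, which is an
equivariant homomorphism to $\FF_p(-1)$. Since $p$ does not divide $B_2 = 1/6$,
Herbrand's theorem \cite[Thm.~6.17]{washington} shows that the
$\chi^{-1}$-eigenspace of the mod $p$ class group of $\QQ(\mu_p)$ is zero. So the
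homomorphism is determined by its restriction to the principal units of
$\QQ_p(\mu_p)$. Modulo $p$th powers, these units form the sum of $\mu_p$ and the
regular representation of $\FF_p^\times$. As $p \ge 5$, the character $\chi^{-1}$
occurs there exactly once.

Finally, a constituent on which $\fb$ vanished would be reducible.
\end{proof}

\begin{rmk}\label{rmk:quotient}
A quotient $V'$ of $V$ is again of type $\ell$. The objects $\TT$, $\fb$, $\fc$ for
$V$ map onto those for $V'$. In particular a generator of $\fb$ maps to a
generator.
\end{rmk}

\section{Shimura curves}\label{sec:curves}

\subsection{The curves and their Tate modules}

Fix a generator $\ell \nmid N$. Let $B$ be the indefinite quaternion algebra of
discriminant $p\ell N$, and put $\bH = B^\times/\GG_m$. We identify $\bH$ with $\bG$
at all finite places other than $\ell$. Let $T$ be a finite set of banal primes
not dividing $\ell N$, and let $U^\ell(T)$ be $U(T)$ with the factor at $\ell$
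omitted. Define $X_m(T)$ to be the projective curve over $\QQ$ which is the
canonical model of
$$ \bH(\QQ) \backslash (\CC - \RR) \times \bH(\AF^\infty) /
K_m \, \bH(\QQ_\ell) \, U^\ell(T). $$
The level at $\ell$ is the whole compact group $\bH(\QQ_\ell)$.

The reduced norm identifies the set of geometric components with the quotient of
$\ZZ_p^\times/(\ZZ_p^\times)^2$ by the class of $\ell$. So $X_m(T)$ is geometrically
connected. Since $K_m$ is torsion-free, the maps which change $m$ or $T$ are finite
\'etale. They are defined over $\QQ$, as are the involutions $w_q$ and the action of
$G$. Cohomology of curves always means geometric \'etale cohomology.

Let $L_m(T)$ be the $p$-adic Tate module of the Jacobian of $X_m(T)$, and put
$V_m(T) = L_m(T)[1/p]$. We use the following classical facts. They come from the
Eichler--Shimura relation, the Jacquet--Langlands correspondence, semisimplicity
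\cite{blr}, and the properties of modular Galois representations listed in
\cite[Thm.~3.1]{ddt}.

\begin{thm}\label{thm:classical}
The representation $V_m(T) \otimes \br{\QQ}_p$ is a direct sum of the irreducible
representations $\rho_f$ attached to weight $2$ newforms $f$ of trivial character.
Away from $p$, the level of $f$ is squarefree, divisible by $\ell N$, and supported
on $T$ and the primes dividing $\ell N$. Let $\varphi_v$ be a Frobenius element at
$v \ne p$.
\begin{enumerate}
\item If $v \notin T$ and $v \nmid \ell N$, then $t(\varphi_v)$ is the Hecke operator
$T_v$. Its eigenvalues have complex absolute value at most $2\sqrt{v}$.
\item On every constituent, $t(\varphi_\ell) = 1 + \ell$.
\item If $v \in T$, then $t(\varphi_v) = 1 + v$ on the part which is new at $v$ and on
which $w_v = -1$.
\end{enumerate}
\end{thm}

In (2) and (3) the local component of $f$ is the untwisted Steinberg
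representation. Inertia acts unipotently at a prime other than $p$ which divides
the level exactly once. So $V_m(T)$ is of type $\ell$.

\subsection{Uniformization at $\ell$}

The theorem of \v Cerednik and Drinfeld \cite[III.5]{boutot}, after dividing by the
center and by $B_\ell^\times$, gives an isomorphism of rigid spaces over $\CC_\ell$
$$ X_m(T) \cong \bG(\QQ) \backslash \Omega_\ell \times
\bG(\AF^{\ell,\infty}) / K_m U^\ell(T). $$
Here $\Omega_\ell$ is the $\ell$-adic upper half plane. The isomorphism is compatible
with changes of level and with the group actions away from $\ell$. Thus $X_m(T)$ is
a Mumford curve. Its dual graph $\Delta_m(T)$ is obtained by replacing
$\Omega_\ell$ with $\mathcal{T}_\ell$, and it is connected. The vertex set is
$Z(T)/K_m$, and the oriented edge set is $Z(T \cup \ell)/K_m$.

After a choice of generator of $\ZZ_p(1)$, the uniformization of the Jacobian gives
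an exact sequence (see \cite[Exp.~IX]{sga7} and \cite{ribet90})
\begin{equation}\label{eq:mumford}
0 \to H^1(\Delta_m(T); \ZZ_p) \to L_m(T) \to H_1(\Delta_m(T); \ZZ_p) \to 0.
\end{equation}
The second map is induced by the Schottky covering, so it commutes with
pushforward and transfer along changes of level. The first map is its adjoint
under the Weil pairing. We identify cochains on a finite graph with chains by
means of the standard bases. Then the whole sequence commutes with pushforward,
transfer, the involutions $w_q$, and the action of $G$.

The decomposition group at $\ell$ preserves (\ref{eq:mumford}). It acts on the
quotient through a finite group, and on the submodule through the twist by $\chi$
of a finite group action. Since $\varphi$ has eigenvalues $1$ and $\ell$, we obtain
\begin{equation}\label{eq:eigen}
e_2 L_m(T) = H^1(\Delta_m(T); \ZZ_p), \qquad
e_1 L_m(T) \xrightarrow{\ \cong\ } H_1(\Delta_m(T); \ZZ_p).
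\end{equation}

\subsection{Uniformization at $p$}

Let $D'$ be the definite quaternion algebra of discriminant $\ell N$. It is split
at $p$, and it agrees with $B$ at the other finite places. For a compact open
subgroup $\td{U}$ of $B^\times(\AF^{p,\infty})$, let $\pi(\td{U})$ be the module of
continuous functions
$$ D'^\times \backslash D'^\times(\AF^\infty) / \td{U} \to \QQ_p/\ZZ_p. $$
It is an admissible representation of $GL_2(\QQ_p)$. Let $\td{X}_m(\td{U})$ be the
Shimura curve for $B^\times$ of level $(1 + p^m\mathcal{O}_p)\td{U}$.

\begin{thm}[Scholze {\cite[Prop.~3.1, Prop.~4.7, Thm.~6.2]{scholze}}]
\label{thm:scholze}
There is an exact functor $\pi \mapsto \mathcal{F}_\pi$ from admissible smooth
$p$-power torsion representations of $GL_2(\QQ_p)$ to $D_p^\times$-equivariant
\'etale sheaves on $\mathbb{P}^1_{\CC_p}$. The groups
$\mathcal{S}^i(\pi) = H^i(\mathbb{P}^1_{\CC_p}; \mathcal{F}_\pi)$ have the following
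properties.
\begin{enumerate}
\item We have $\mathcal{S}^0(\pi) = \mathcal{S}^0(\pi^{SL_2(\QQ_p)})$, and
$D_p^\times$ acts on this group through the reduced norm.
\item If $SL_2(\QQ_p)$ acts trivially on $\pi$, then $\mathcal{F}_\pi$ is constant,
so that $\mathcal{S}^1(\pi) = 0$.
\item There is a $D_p^\times$-equivariant isomorphism, natural for changes of level
and translations away from $p$,
$$ \mathcal{S}^1(\pi(\td{U})) \cong
\varinjlim_m H^1(\td{X}_m(\td{U}); \QQ_p/\ZZ_p). $$
\end{enumerate}
\end{thm}

Let $q \notin T$ be a banal prime not dividing $\ell N$, and consider
$$ \delta_m = (1 - w_q)\alpha_q^* \colon
H^1(X_m(T); \FF_p) \to H^1(X_m(T \cup q); \FF_p). $$
The next statement is our form of Ihara's lemma. No localization is made in it.

\begin{prop}\label{prop:ihara}
There is a constant $\kappa$ such that $\dim \ker \delta_m \le \kappa$ for all $m$.
\end{prop}

\begin{proof}
Let $\td{U}$ and $\td{U}'$ be the unit groups, away from $p$, of the completed
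Eichler orders of levels $T$ and $T \cup q$ in $B$. The formula for $\delta_m$ also
defines a map $\delta \colon \pi(\td{U}) \to \pi(\td{U}')$.

A function in $\ker \delta$ is invariant under $GL_2(\ZZ_q)$ and $w_q$, hence under
$GL_2(\QQ_q)$. By strong approximation it factors through the reduced norm. So
$SL_2(\QQ_p)$ acts trivially on $\ker \delta$, and
$\mathcal{S}^1(\ker \delta) = 0$. The map
$\mathcal{S}^1(\pi(\td{U})) \to \mathcal{S}^1(\im \delta)$ is therefore injective.
The kernel of $\mathcal{S}^1(\im \delta) \to \mathcal{S}^1(\pi(\td{U}'))$ is a
quotient of $\mathcal{S}^0(\coker \delta)$. By Theorem~\ref{thm:scholze}(1), the
norm one subgroup $D_p^1$ acts trivially on $\ker \mathcal{S}^1(\delta)$.

The curve $X_m(T)$ is the quotient of $\td{X}_m(\td{U})$ by a finite abelian group,
generated by the center and a uniformizer of $B_\ell$. The Sylow $p$-subgroup comes
from the center. The center acts on the set of components
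$(\ZZ/p^m)^\times$ through squaring, so this subgroup permutes the components
freely. Each component of $\td{X}_m(\td{U})$ thus has degree prime to $p$ over
$X_m(T)$. It follows that
$$ H_\infty = \varinjlim_m H^1(X_m(T); \FF_p) $$
embeds in $\mathcal{S}^1(\pi(\td{U}))$, compatibly with $\delta$.

Hence the kernel $Z_\infty$ of $\varinjlim \delta_m$ is fixed by the image of
$D_p^1$ in $G$, which contains $K_1$. The Hochschild--Serre spectral sequence gives
an exact sequence
$$ H^1(K_m; \FF_p) \to H^1(X_m(T); \FF_p) \to H_\infty^{K_m} \to H^2(K_m; \FF_p). $$
For $m = 1$ it shows that $Z_\infty$ is finite dimensional. For general $m$ it then
shows that $\dim \ker \delta_m \le 3 + \dim Z_\infty$.
\end{proof}

\section{The resolution}\label{sec:resolution}

\subsection{Level raising}

For a finitely generated $\ZZ_p$-module $M$, let $\mu(M)$ be its minimal number of
generators. This number is subadditive in extensions and does not increase on
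passing to a subquotient.

\begin{prop}\label{prop:bounded}
Let $\beta$ generate the module $\fb$ attached to $V_m(T)$. Then
$$ \beta \colon e_2 L_m(T) \to e_1 L_m(T) $$
is injective, and $\mu(\coker \beta)$ is bounded independently of $m$.
\end{prop}

\begin{proof}
Injectivity follows from Lemma~\ref{lem:galois}(2). The image of $\beta$ does not
depend on the choice of generator.

Choose $q$ and $\kappa$ as in Proposition~\ref{prop:ihara}. Put $L = L_m(T)$, and let
$L'$ be the $(-1)$-eigenspace of $w_q$ on $L_m(T \cup q)$. There are Galois
equivariant maps
$$ \iota = (1 - w_q)\alpha_q^* \colon L \to L', \qquad
\alpha = \alpha_q \colon L' \to L. $$
From now on $\TT$, $\fb$ and $\fc$ refer to $V_m(T \cup q)$. By
Remark~\ref{rmk:quotient} we may assume that $\beta$ generates this $\fb$. Put
$$ x = t(\varphi_q) - 1 - q \in \TT. $$
By Theorem~\ref{thm:classical}(1), we have $\alpha\iota = q + 1 - T_q = -x$ on $L$,
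and $x$ is nonzero on every constituent of $L$.

Let $M$ be the saturation of $\iota L$ in $L'$. We claim that
\begin{equation}\label{eq:twobounds}
\mu(M/\iota L) \le \kappa, \qquad \mu(L/\alpha L') \le \kappa.
\end{equation}
Poincar\'e duality identifies $\iota \bmod p$ with $\delta_m$, and the kernel of this
map surjects onto the $p$-torsion of the finite group $M/\iota L$. This gives the
first bound. The second holds because $\delta_m$ is also the linear dual of
$\alpha_q(1 - w_q) \bmod p$.

By Lemma~\ref{lem:galois}, we have $x \in \fb\fc = \beta\fc$. Choose
$\gamma \in \fc$ with $\beta\gamma = x$. As operators,
$\beta\gamma = xe_1$ and $\gamma\beta = xe_2$. In particular $\gamma$ is injective
on $e_1L$.

The module $L'/M$ is torsion-free. Its constituents are new at $q$ with
$w_q = -1$, because $\iota L$ spans the old part of $L'$. So $x$ vanishes on each of
them, by Theorem~\ref{thm:classical}(3). Since $\beta$ vanishes on none of them,
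$\gamma$ vanishes on all of them. Hence $\gamma L' \subseteq M$, and applying $\alpha$
gives
$$ \gamma (\alpha L') \subseteq \alpha M. $$

Now $\alpha M/xL$ is a quotient of $M/\iota L$. Together with
(\ref{eq:twobounds}), this shows that the image of $\gamma L$ in $L/xL$ has at most
$2\kappa$ generators. We have $\gamma L = \gamma e_1 L \subseteq e_2L$ and
$e_2L \cap xL = xe_2L = \gamma\beta e_2L$. The image in question is therefore
$$ \gamma e_1 L / \gamma\beta e_2 L \cong e_1L/\beta e_2L. \qedhere $$
\end{proof}

\subsection{Passage to the limit}

\begin{lem}\label{lem:small}
Let $M$ be a $\ZZ_p[[K_1]]$-module which is finitely generated over $\ZZ_p$ and has
projective dimension at most $2$. Then $M = 0$.
\end{lem}

\begin{proof}
The groups $\Tor_*^{\ZZ_p[[K_1]]}(M, \FF_p)$ are the hyperhomology of $K_1$ with
coefficients in $M \otimes^L_{\ZZ_p} \FF_p$. If $F$ is a nonzero finite dimensional
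$\FF_p$-representation of $K_1$, then $H_3(K_1; F) \cong H^0(K_1; F) \ne 0$. So if
$M[p] \ne 0$, then $\Tor_4 = H_3(K_1; M[p]) \ne 0$. If $M$ is torsion-free and
nonzero, then $\Tor_3 = H_3(K_1; M/p) \ne 0$.
\end{proof}

Fix $\ell \in S$. Let $\partial \colon P^- \to P$ and $\partial^* \colon P \to P^-$ be
the differentials of $\Tr_\ell P$ and $\St_\ell P$.

\begin{thm}\label{thm:resolution}
There is an exact sequence of level systems on $S - \ell$
$$ 0 \to P \xrightarrow{\partial^*} P^- \xrightarrow{\theta} P^-
\xrightarrow{\partial} P \to \ul{\ZZ}_p \to 0. $$
\end{thm}

\begin{proof}
Let $T \subseteq S - \ell$. The maps $\partial$ and $\partial^*$ are the inverse
limits, under pushforward, of the boundary and coboundary maps of the connected
graphs $\Delta_m(T)$. Inverse limits of compact modules are exact. The transition
maps on $H_0$ are isomorphisms, and those on $H^0$ are multiplication by
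$[K_m : K_{m+1}] = p^3$. So there are exact sequences
\begin{gather}
0 \to Y(T) \to P^-(T) \xrightarrow{\partial} P(T) \to \ZZ_p \to 0, \label{eq:Y} \\
0 \to P(T) \xrightarrow{\partial^*} P^-(T) \to Y'(T) \to 0, \label{eq:Y'}
\end{gather}
where, by (\ref{eq:eigen}),
$$ Y(T) = \varprojlim_m e_1L_m(T), \qquad Y'(T) = \varprojlim_m e_2L_m(T). $$

For each $m$, consider the set of elements of $\ZZ_p[[\Gal_\QQ]]$ which act on
$V_m(S - \ell)$ as a generator of $\fb$. These sets are closed. They are nonempty by
Lemma~\ref{lem:galois}, and they decrease with $m$ by Remark~\ref{rmk:quotient}. By
compactness they have a common element $\beta$. It acts as a generator of $\fb$ on
every $V_m(T)$. It commutes with all maps induced by morphisms of curves over
$\QQ$, so it defines a morphism of level systems
$$ \beta \colon Y' \to Y. $$

By Proposition~\ref{prop:bounded}, the map $\beta \colon Y'(T) \to Y(T)$ is
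injective. Its cokernel is an inverse limit of finite groups with boundedly many
generators, so it is finitely generated over $\ZZ_p$. Over $\ZZ_p[[K_1]]$, the module
$Y'(T)$ has projective dimension at most $1$ by (\ref{eq:Y'}). The same holds for
$Y(T)$ by (\ref{eq:Y}), because $\ZZ_p$ has projective dimension $3$. The cokernel of
$\beta$ thus has projective dimension at most $2$, and it vanishes by
Lemma~\ref{lem:small}.

Take $\theta$ to be the composite $P^- \to Y' \xrightarrow{\beta} Y \to P^-$.
\end{proof}

\section{Completed homology}\label{sec:homology}

\begin{thm}\label{thm:main}
There is a map of complexes of $\Lambda$-modules $\Theta \colon C^\vee[2r] \to C$
whose cone $A$ satisfies
$$ H_i(A) \cong \begin{cases} \ZZ_p & i = 0, 2, \ldots, 2r-2, \\
0 & \text{otherwise}, \end{cases} $$
with trivial action of $G$. The map $H_i(\Gamma; \Lambda) \to H_i(A)$ is an
isomorphism for $i < r$.
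\end{thm}

\begin{proof}
Write $S = \{\ell_1, \ldots, \ell_r\}$. For $0 \le j \le r$ put
$$ C^{(j)} = \big( \St_{\ell_1} \cdots \St_{\ell_j}
\Tr_{\ell_{j+1}} \cdots \Tr_{\ell_r} P \big)[j]. $$
Then $C^{(0)} = C$, and $C^{(r)} \cong C^\vee[2r]$ by Lemma~\ref{lem:building}.

Apply Theorem~\ref{thm:resolution} with $\ell = \ell_{j+1}$. The map $\theta$, placed
in degree $1$, is a chain map
$$ (\St_\ell P)[1] \to \Tr_\ell P $$
of complexes of level systems on $S - \ell$. Its cone is quasi-isomorphic to
$\ul{\ZZ}_p$. Apply the exact functors $\St_{\ell_i}$ for $i \le j$ and
$\Tr_{\ell_i}$ for $i > j+1$, and shift by $j$. This gives a chain map
$C^{(j+1)} \to C^{(j)}$. By (\ref{eq:trivial}), its cone is quasi-isomorphic to
$\ZZ_p[2j]$.

Let $\Theta$ be the composite of these $r$ maps. Its cone is an iterated extension
of the complexes $\ZZ_p[2j]$ for $0 \le j < r$. These lie in distinct even degrees,
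which determines $H_*(A)$. The last assertion holds because $C^\vee[2r]$ is
concentrated in degrees at least $r$.
\end{proof}

In degree $0$ the theorem recovers the density of $\Gamma$ in $G$.

\begin{cor}\label{cor:ss}
Let $M$ be a compact or discrete $\Lambda$-module. There is a spectral sequence with
$$ E_2^{i,2j} = H^i_c(G; M) \qquad (0 \le j < r), $$
and with all other rows zero, whose abutment is $H^s(\Gamma; M)$ in each total
degree $s < r$. The only possible differential is $d_3$.
\end{cor}

\begin{proof}
Take the hyperext spectral sequence for $\Ext^*_\Lambda(A, M)$. The map
$\Ext^s_\Lambda(A, M) \to H^s(\Gamma; M)$ is an isomorphism for $s < r$, again because
$C^\vee[2r]$ lies in degrees at least $r$. The $E_2$-term vanishes for $i > 3$.
\end{proof}

\begin{cor}\label{cor:betti}
For all $m \ge 1$ and $s < r$ we have $\dim H^s(\Gamma \cap K_m; \FF_p) \le 4$.
\end{cor}

\begin{proof}
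Apply Corollary~\ref{cor:ss} to the module of $\FF_p$-valued functions on $G/K_m$,
and use Shapiro's lemma for both groups. The dimension is at most the coefficient
of $u^s$ in $(1+u)^3/(1-u^2) = 1 + 3u + 4u^2 + 4u^3 + \cdots$.
\end{proof}

\section{$K(2)$-local theory}\label{sec:K2}

\subsection{The spectrum $Q_S$ and its dual}

Let $E$ be the Morava $E$-theory, over $\FF_{p^2}$, of the formal group of a
supersingular elliptic curve defined over $\FF_p$. Its extended stabilizer group is
$\GG_2 = D_p^\times/(-p)^\ZZ$, and $\GG_2/\ZZ_p^\times = G$. Put
$\br{E} = E^{h\ZZ_p^\times}$ and
$$ Q_S = \br{E}^{h\Gamma}. $$
If $N = 1$ and $S = \{\ell\}$, this is $Q(\ell)_{K(2)}$, by \cite{buildings} and the
equivalence $E^{h(\pm\ell^\ZZ)} \simeq \br{E}$. For every $r$,
Corollary~\ref{cor:ss} describes the first $r$ lines of the $E_2$-term
$H^*(\Gamma; \pi_*\br{E})$ for $Q_S$ in terms of the $E_2$-term
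$H^*_c(G; \pi_*\br{E})$ for the sphere. Duals and homotopy orbits will be taken
$K(2)$-locally.

\begin{lem}\label{lem:dual}
If $r \le p - 2$, then $DQ_S \simeq \Sigma^{-3}\br{E}_{h\Gamma}$.
\end{lem}

\begin{proof}
The reduced norm splits $\GG_2$ as $\GG_2^1 \times (1 + p\ZZ_p)$, and
$G = \GG_2^1/\mu_{p-1}$. Let $\Gamma^1$ be the preimage of $\Gamma$ in $\GG_2^1$, and
put $\td{\Gamma} = \Gamma^1 \times (1+p)^\ZZ$. Then $Q_S \simeq E^{h\td{\Gamma}}$.

The group $\td{\Gamma}$ acts cocompactly on $\mathcal{B} \times \RR$ with finite
stabilizers of order prime to $p$. Its homotopy fixed points are therefore built
from finite limits and retracts, and $DQ_S \simeq (DE)_{h\td{\Gamma}}$.

Beaudry, Goerss, Hopkins and Stojanoska \cite{bghs} construct a
$\GG_2$-equivariant equivalence $DE \simeq I^{-1} \wedge E$. Here $I$ is a
$p$-complete $4$-sphere, on whose homology $\GG_2$ acts by the determinant of the
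adjoint representation. This determinant is trivial. The first positive stem of the
$p$-complete sphere is in degree $2p-3$, and $\td{\Gamma}$ has $p$-local
cohomological dimension $r + 1 < 2p-2$. So the action of $\td{\Gamma}$ on $I$ can be
trivialized, and $DQ_S \simeq \Sigma^{-4}E_{h\td{\Gamma}}$. Finally, the homotopy
orbits of a $\ZZ$-action are the suspension of its homotopy fixed points, so
$E_{h\td{\Gamma}} \simeq \Sigma\br{E}_{h\Gamma}$.
\end{proof}

\subsection{Modules over the spherical Iwasawa algebra}

Let $\mathbb{S}_p$ be the $p$-complete sphere, and let $R$ be the homotopy limit of
the group rings $\mathbb{S}_p[G/K_m]$. It is a connective ring spectrum with
$H\ZZ \wedge R \simeq H\Lambda$. For an $R$-module $M$, we write $HM$ for the complex
of $\Lambda$-modules $H\ZZ \wedge M$. A connective $R$-module $M$ is perfect if $HM$
is, by the usual construction of a cell structure.

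\begin{lem}\label{lem:lift}
Let $M$ and $M'$ be connective $R$-modules. Suppose that $HM$ is equivalent to a
complex of projectives in degrees at most $d$. If $d \le 2p-3$, then every map
$HM \to HM'$ lifts to a map $M \to M'$. If $d < 2p-3$, the lift is unique up to
homotopy.
\end{lem}

\begin{proof}
A map $HM \to HM'$ is the same as an $R$-module map $M \to H\ZZ \wedge M'$. The fiber
of $M' \to H\ZZ \wedge M'$ has homotopy groups $\pi_j$ only for $j \ge 2p-3$. The
obstructions to existence lie in $\Ext^{j+1}_\Lambda(HM, \pi_j)$, and those to
uniqueness lie in $\Ext^j_\Lambda(HM, \pi_j)$.
\end{proof}

By the construction of Devinatz and Hopkins \cite{dh}, the spectrum $\br{E}$ is the
$K(2)$-local colimit of the $G/K_m$-spectra $\br{E}^{hK_m}$. So it is an
$R$-module. We put
$$ F(M) = \Hom_R(M, \br{E}). $$

\begin{lem}\label{lem:unit}
The unit map $S_{K(2)} \to F(\mathbb{S}_p)$ is an equivalence.
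\end{lem}

\begin{proof}
Both sides are $K(2)$-local, so it suffices to check this after smashing with
$E \wedge X$, for $X$ a finite complex of type $2$. The $R$-module $\mathbb{S}_p$ is
perfect, so the smash product commutes with $\Hom_R(\mathbb{S}_p, -)$. By
\cite[Thm.~2]{dh}, the homotopy of $E \wedge X \wedge \br{E}$ is the coinduced module
of continuous maps from $G$ to $E_*X$. The groups $\Ext^*_\Lambda(\ZZ_p, -)$ of this
module are $E_*X$, concentrated in degree $0$.
\end{proof}

\subsection{The fiber sequence}

\begin{thm}\label{thm:topological}
Suppose that $r \le p-2$. There is a fiber sequence
$$ \Sigma^{2-2r}DQ_S \to W \to Q_S $$
and a filtration $S_{K(2)} = W_0 \to W_1 \to \cdots \to W_{r-1} = W$ with
$W_j/W_{j-1} \simeq \Sigma^{-2j}S_{K(2)}$. The composite $W_0 \to Q_S$ is the unit.
\end{thm}

\begin{proof}
Let $M = R_{h\Gamma}$. It is a perfect $R$-module with $HM \simeq C$. Let $M^\vee$ be
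its $R$-linear dual. Then
$$ F(M) \simeq Q_S, \qquad F(M^\vee) \simeq \br{E}_{h\Gamma}. $$

The complex $C^\vee[2r]$ lies in degrees $r$ through $2r$. By Lemma~\ref{lem:lift},
the map $\Theta$ of Theorem~\ref{thm:main} lifts to a map
$\Sigma^{2r}M^\vee \to M$. Let $\mathcal{A}$ be its cofiber, so that
$H\mathcal{A} \simeq A$. Put $W = F(\mathcal{A})$. By Lemma~\ref{lem:dual} we obtain a
fiber sequence
$$ W \to Q_S \to \Sigma^{-2r}\br{E}_{h\Gamma} \simeq \Sigma^{3-2r}DQ_S, $$
and rotating it gives the sequence in the statement.

We construct the filtration by induction, starting with
$\mathcal{A}_0 = \mathcal{A}$. Suppose that $\mathcal{A}_j$ is connective and that
$H\mathcal{A}_j$ is the truncation $\tau_{\ge 2j}A$. This complex has projective
dimension at most $(2r - 2) + 3 \le 2p-3$. By Lemma~\ref{lem:lift}, its map to its
lowest homology group lifts to a map $\mathcal{A}_j \to \Sigma^{2j}\mathbb{S}_p$. Let
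$\mathcal{A}_{j+1}$ be the fiber. The module $\mathcal{A}_r$ is connective and
acyclic, hence zero. Put $W_j = F(\mathcal{A}/\mathcal{A}_{j+1})$.
Lemma~\ref{lem:unit} identifies the filtration quotients.

The composite $M \to \mathcal{A} \to \mathbb{S}_p$ induces the augmentation
$C \to \ZZ_p$. By the uniqueness in Lemma~\ref{lem:lift}, it is the augmentation of
$M$. So $W_0 \to Q_S$ is the unit.
\end{proof}

\section{Example: the prime $5$}\label{sec:example}

Let $p = 5$ and $N = 1$. There is one supersingular elliptic curve, with $j = 0$. The
group $\mathcal{O}[1/5]^\times/\ZZ[1/5]^\times$ is the symmetric group $\Sigma_3$,
generated by an automorphism of order $3$ and the Frobenius. The primes $2$, $3$ and
$13$ are generators.

Take $S = \{2\}$. The group $\Sigma_3$ permutes the three edges at a vertex of
$\mathcal{T}_2$ transitively. So there is one orbit of edges, whose stabilizer $H$
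has order $4$. Let $\ZZ_p^-$ be the orientation character of $H$.
Theorem~\ref{thm:resolution} gives
$$ 0 \to \Lambda \otimes_{\Sigma_3} \ZZ_p \to \Lambda \otimes_H \ZZ_p^-
\to \Lambda \otimes_H \ZZ_p^- \to \Lambda \otimes_{\Sigma_3} \ZZ_p \to \ZZ_p \to 0. $$
This has the same shape as the resolution found at the prime $3$ in \cite{ghmr}.

Now take $S = \{2, 3, 13\}$. Then $\Gamma$ is a cocompact lattice in a product of
three trees, with $H_1(\Gamma; \Lambda) = 0$ and $H_2(\Gamma; \Lambda) = \ZZ_5$.
Theorem~\ref{thm:topological} gives a fiber sequence
$\Sigma^{-4}DQ_S \to W \to Q_S$, in which $W$ has cells in dimensions $0$, $-2$ and
$-4$.

\end{document}
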